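\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The unit ball of $L_p$ embeds isometrically into a Schur space]{The unit ball of $L_p[0,1]$, $1<p<\infty$,\\ embeds isometrically into a Schur space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Banach space has the {\em Schur property} if all its weakly null sequences are norm null. We prove that the unit ball of $L_p[0,1]$ is isometric to a subset of a Banach space with the Schur property if and only if $1<p<\infty$. In particular, a Banach space can contain isometric copies of all bounded subsets of $\ell_2$ and no subspace isomorphic to $\ell_2$. Thus the local version of the Godefroy--Kalton theorem, proposed by Dutrieux and Lancien, fails even up to isomorphism.
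\end{abstract}
\maketitle

\section{Introduction}

Mazur and Ulam \cite{MU} showed that distance-preserving bijections between real Banach spaces are affine, and Mankiewicz \cite{Man} found that such a bijection between the unit balls is already enough. An isometric embedding need not be affine. Nevertheless, building on a theorem of Figiel \cite{Fig}, Godefroy and Kalton \cite{GK} proved the following result.

\begin{theorem}[Godefroy, Kalton]\label{t:GK}
If a separable Banach space $X$ is isometric to a subset of a Banach space $Y$, then $X$ is linearly isometric to a subspace of $Y$.
\end{theorem}

Dutrieux and Lancien \cite{DL} asked whether this theorem can be localized as well. They call a set $M\subseteq X$ {\em isometrically representing} if every Banach space containing an isometric copy of $M$ contains an isometric copy of $X$.

\begin{problem}[Dutrieux, Lancien, 2008]\label{p:DL}
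Let $X$ be a separable Banach space. Is $B_X$ isometrically representing? Does $X$ have a compact isometrically representing subset?
\end{problem}

Throughout, Banach spaces are real, and $B_X$, $S_X$ stand for the closed unit ball and the unit sphere of $X$.

It is proved in \cite{DL} that $B_X$ is isometrically representing if $X$ is a finite-dimensional polyhedral space, $c_0$, $\ell_1$, or $C(K)$ with $K$ compact and metrizable. For an arbitrary separable $X$, an isometric embedding $B_X\to Y$ yields a linear isometric embedding $X\to Y$ if $Y$ has the Radon--Nikod\'ym property (by differentiation, see \cite[Chapter 6]{BL}), or if its image is convex (by a recent theorem of Wang, Luo and Tang \cite{WLT}).

A counterexample to Problem~\ref{p:DL} could be a mere renorming of a space containing $X$. It would then leave open the following more basic form of the question.

\begin{problem}\label{p:iso}
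Assume that a Banach space $Y$ contains an isometric copy of the unit ball of a separable Banach space $X$. Must $Y$ contain at least an isomorphic copy of $X$?
\end{problem}

If some distortion is allowed, then the linear structure can be lost. There are non-isomorphic separable Banach spaces that are Lipschitz equivalent \cite{O1}, and even at Lipschitz distance one \cite{Tan}. There is also a separable space without copies of $c_0$ that contains bi-Lipschitz copies of all separable metric spaces \cite{O2}. These statements do not provide exact isometries, which are subject to Theorem~\ref{t:GK}. We know of no published answer to Problem~\ref{p:iso}.

\begin{definition}
A Banach space has the {\em Schur property} if every weakly null sequence in it converges to zero in norm.
\end{definition}

Such a space has no infinite-dimensional reflexive subspaces. Our main theorem therefore gives a negative answer to Problem~\ref{p:iso}, already for the Hilbert space.

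\begin{theorem}\label{t:main}
Let $1\le p\le\infty$. The unit ball of $L_p[0,1]$ is isometric to a subset of a Banach space with the Schur property if and only if $1<p<\infty$. In this case that Banach space can be chosen separable.
\end{theorem}

If $f:B_X\to Y$ is an isometric embedding, then so is $x\mapsto Rf(x/R)$ on $RB_X$. Hence both parts of Problem~\ref{p:DL} fail in the following strong sense.

\begin{corollary}
For every $1<p<\infty$ there is a separable Banach space $Y$ which contains isometric copies of all bounded subsets of $L_p[0,1]$, although no infinite-dimensional subspace of $L_p[0,1]$ is isomorphic to a subspace of $Y$.
\end{corollary}

Corners also play a role in the work of Banakh and Cabello S\'anchez \cite{BCS} on Tingley's problem (which has since been solved in the plane \cite{Ban} and in general \cite{O3}). They recognize a corner of the unit sphere by an inequality of the type
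\begin{equation}\label{eq:test}
\|y+z\|+\|y-z\|\ge2\|y\|+\delta\|z\|,
\end{equation}
and obtain rigidity from the fact that there are too few corners to cover a continuum \cite[Lemma 3.2 and Proposition 4.2]{BCS}. Our argument involves an asymptotic inequality of the same type and survives isomorphisms: a weakly null sequence of directions $z$ cannot pass the test \eqref{eq:test} at every point $y$ (Lemma~\ref{l:few}). To get the Schur property, we create such corners at all points (Proposition~\ref{p:corner}). The difficulty is to do this without changing a single distance in the ball (Proposition~\ref{p:chord}). Theorem~\ref{t:main} is deduced from these results in Section~\ref{s:proof}.

Several tools are borrowed. The function $\gamma$ in Section~\ref{s:chord} is due to Ivakhno, Kadets and Werner \cite{IKW}. Reducing to neighborhoods of compact sets and flattening Lipschitz functions on small sets are familiar from proofs of the Schur property for Lipschitz-free spaces \cite{Kal,ANPP,AGPP}, and our use of them is close in spirit to \cite{O1,O2}. Section~\ref{s:rigid} adapts the treatment of polyhedral spaces in \cite{DL}. Our space necessarily fails the Radon--Nikod\'ym property; Schur spaces of this kind go back to \cite{Hag,BR}.

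\begin{remark}
By Theorem~\ref{t:GK}, the ball in Theorem~\ref{t:main} cannot be replaced by the whole space. By Corollary~\ref{c:rigid}, the theorem also fails for some norms on $\ell_2$ arbitrarily close to the Euclidean one. We do not know whether it extends to all separable uniformly convex spaces.
\end{remark}

\section{Tame families of functions on the unit ball}\label{s:tame}

In Sections~\ref{s:tame}, \ref{s:corner} and \ref{s:chord} we fix $1<p<\infty$, put $X=L_p[0,1]$, and denote by $U$ the open unit ball of $X$. Primes denote derivatives. The spaces $X$, $X^*$ and $L_p([0,1];\ell_2)$ are uniformly convex and uniformly smooth. In particular, the norm of $X$ has a Fr\'echet derivative $J(x)\in S_{X^*}$ at every $x\ne0$, and $J$ is uniformly continuous outside every neighborhood of zero.

Let $P_n$ be the partial sum projections of the Haar basis, with $P_0=0$. Put $\Delta_n=P_n-P_{n-1}$ and $Q_n=I-P_n$. Then $\|P_n\|\le1$ and $\|Q_n\|\le 2$. Consider the seminorms
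$$\tau_n(x)=\Big\|\Big(\sum_{i>n}|\Delta_ix|^2\Big)^{1/2}\Big\|_p,\qquad n\ge0.$$
By Paley's inequality (see \cite[\S2.c]{LT}), there is $K\ge1$ such that $K^{-1}\|x\|\le\tau_0(x)\le K\|x\|$ for all $x\in X$. As $\tau_n=\tau_0\circ Q_n$, the numbers $\tau_n(x)$ decrease to zero and $\|Q_nx\|\le K\tau_n(x)$. The functions $s_n=\tau_n^p$ are continuously differentiable. For every $\theta>0$ the open sets
$$U_{n,\theta}=\{x\in U:\tau_n(x)<\theta\}$$
increase with $n$ and cover $U$.

\begin{lemma}\label{l:var}
There is a constant $C$ such that $\sum_{n\ge1}|s'_{n-1}(x)h-s'_n(x)h|\le C\|h\|$ for all $x\in U$ and $h\in X$.
\end{lemma}

\begin{proof}
Consider the functions $\xi_i=\Delta_ix$, $\zeta_i=\Delta_ih$ and
$$\sigma_n=\Big(\sum_{i>n}\xi_i^2\Big)^{1/2},\quad \zeta=\Big(\sum_{i\ge1}\zeta_i^2\Big)^{1/2},\quad b_n=\sum_{i>n}\xi_i\zeta_i,\quad a_n=\sigma_n^{p-2}b_n$$
on $[0,1]$. A product containing a vanishing factor $b_n$ or $\xi_n$ is understood to be zero. Then $s'_n(x)h=p\int_0^1a_n$ and
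$$a_{n-1}-a_n=\sigma_{n-1}^{p-2}\xi_n\zeta_n+(\sigma_{n-1}^{p-2}-\sigma_n^{p-2})b_n.$$
For $C_1=\max\{1,\frac1{p-1}\}$ and $v\in[0,1]$ we have $1-v\le C_1(1-v^{p-1})$. Taking $v=\sigma_n^2/\sigma_{n-1}^2$, we get
$$\sigma_{n-1}^{2p-4}\xi_n^2\le C_1(\sigma_{n-1}^{2p-2}-\sigma_n^{2p-2}).$$
Also, $|b_n|\le\sigma_n\zeta$ implies
$$|(\sigma_{n-1}^{p-2}-\sigma_n^{p-2})b_n|\le|p-2|\,\zeta\int_{\sigma_n}^{\sigma_{n-1}}t^{p-2}\,dt.$$
Both upper bounds telescope. By the Cauchy--Schwarz inequality,
$$\sum_{n\ge1}|a_{n-1}-a_n|\le\Big(\sqrt{C_1}+\tfrac{|p-2|}{p-1}\Big)\sigma_0^{p-1}\zeta$$
almost everywhere. Finally, H\"older's inequality gives $\int_0^1\sigma_0^{p-1}\zeta\le\tau_0(x)^{p-1}\tau_0(h)\le K^p\|h\|$.
\end{proof}

Fix a smooth function $\phi:\IR\to[0,1]$ which equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has $0\le\phi'\le2$. For $0<r<R$ put
$$\phi_{r,R}(t)=\phi\Big(\frac{\log(t/r)}{\log(R/r)}\Big),\qquad\phi_{r,R}(0)=0.$$
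This function equals $0$ on $[0,r]$ and $1$ on $[R,\infty)$, and $0\le t\phi'_{r,R}(t)\le2/\log(R/r)$.

\begin{lemma}\label{l:pi}
For every $\e\in(0,1)$ there are $\theta>0$ and a $C^1$-map $\pi_\e:U\to U$ such that:
\begin{enumerate}
\item $\pi_\e(U_{n,\theta})\subseteq P_nX$ for every $n$;
\item for every $x\in U$ there is a convex combination $\Lambda_x$ of projections $P_n$ with $\|Q_nx\|\le\e$ such that $\pi_\e(x)=\Lambda_xx$ and $\|\pi_\e'(x)-\Lambda_x\|\le\e$;
\item $\|\pi_\e(x)-x\|\le\e$ and $\|\pi'_\e(x)\|\le1+\e$ for every $x\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\min\{p,2\}$ and choose an integer $M\ge1$ with $6K^2M^{1/q-1}\le\e$. Put $R=\e/K$, $\theta=2^{-M}R$ and $\varphi=\phi_{\theta,R}$, so that $t\varphi'(t)\le3/M$. For $x\in U$ let $\lambda_0=1$ and $\lambda_n=\varphi(\tau_{n-1}(x))$ for $n\ge1$. These numbers are non-increasing and eventually zero. Define
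$$\Lambda_x=\sum_{n\ge1}\lambda_n\Delta_n=\sum_{n\ge0}(\lambda_n-\lambda_{n+1})P_n,\qquad\pi_\e(x)=\Lambda_xx.$$
The second sum is a convex combination, so $\pi_\e(x)\in U$. If $P_n$ occurs in it with a non-zero weight, then $\lambda_{n+1}<1$, so $\tau_n(x)<R$ and $\|Q_nx\|\le\e$. On $U_{n,\theta}$ we have $\lambda_i=0$ for all $i>n$. This proves (1) and shows that $\pi_\e$ is of class $C^1$.

For a unit vector $h$ we have $\pi'_\e(x)h-\Lambda_xh=\sum_nc_n\Delta_nx$, where $|c_n|\le K\varphi'(\tau_{n-1}(x))$. Non-zero coefficients occur only in the sets
$$I_k=\{n\ge 1:2^{k-1}\theta<\tau_{n-1}(x)\le2^k\theta\},\qquad1\le k\le M.$$
The functions $G_k=(\sum_{n\in I_k}c_n^2|\Delta_nx|^2)^{1/2}$ satisfy
$$\|G_k\|_p\le\frac{3K}{M2^{k-1}\theta}\cdot2^k\theta=\frac{6K}M.$$
Therefore
$$\Big\|\sum_nc_n\Delta_nx\Big\|\le K\Big\|\Big(\sum_kG_k^2\Big)^{1/2}\Big\|_p\le K\Big(\sum_k\|G_k\|_p^q\Big)^{1/q}\le6K^2M^{1/q-1}\le\e.$$
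This proves (2), and (3) follows from (2).
\end{proof}

Let $\C$ be the algebra of bounded $C^1$-functions $f:U\to\IR$ with bounded derivative. For $W\subseteq U$ put $|f|_W=\sup_{x\in W}(|f(x)|+\|f'(x)\|)$. We endow $\C$ with the norm $|\cdot|_U$. Since $U$ is convex, the Lipschitz constant $\Lip(f)$ equals $\sup_{x\in U}\|f'(x)\|$.

\begin{definition}
A family $\T\subseteq\C$ is {\em tame} if it is bounded and there is $\theta>0$ such that, for every $n$, the family $\T$ is totally bounded in the seminorm $|\cdot|_{U_{n,\theta}}$.
\end{definition}

The number $\theta$ can always be decreased, and $|fg|_W\le|f|_W|g|_W$. So, if $\T$ and $\mathcal S$ are tame, then the families $\T+\mathcal S$ and $\T\cdot\mathcal S$ of all sums and products are tame. Bounded families of constants and subfamilies of tame families are tame too.

\begin{lemma}\label{l:comp}
Let $\Phi\subseteq\C$ be a bounded family whose derivatives are uniformly equicontinuous. Then $\{f\circ\pi_\e:f\in\Phi\}$ is tame for every $\e\in(0,1)$.
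\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the restrictions of the functions $f\in\Phi$ to the finite-dimensional ball $U\cap P_nX$ form a totally bounded set in the $C^1$-norm. It remains to note that $\pi_\e$ maps the open set $U_{n,\theta}$ into this ball and that $\|\pi'_\e\|\le2$.
\end{proof}

Let $V$ be the linear space of finitely supported measures $y=\sum_xy(x)\delta_x$ on $U$ with $\sum_xy(x)=0$. For $f\in\C$ and a non-empty family $\A\subseteq\C$ write
$$\langle f,y\rangle=\sum_xy(x)f(x)\quad\mbox{and}\quad\|y\|_\A=\sup_{f\in\A}|\langle f,y\rangle|.$$
A seminorm $\nu$ on $V$ is {\em $L$-Lipschitz} if $\nu(\delta_u-\delta_v)\le L\|u-v\|$ for all $u,v\in U$.

\begin{lemma}\label{l:nu}
For every non-empty tame family $\T$ there are finite sets $\A_1,\A_2,\ldots\subseteq\C$ such that $\nu=\sum_i\|\cdot\|_{\A_i}$ is a Lipschitz seminorm on $V$ and $\|\cdot\|_\T\le\nu$.
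\end{lemma}

\begin{proof}
Let $\theta$ witness that $\T$ is tame. Take a smooth non-increasing function $\alpha$ which equals $1$ on $[0,\theta^p/4]$ and $0$ on $[\theta^p/2,\infty)$. Put
$$\psi_0=\alpha\circ s_0\quad\mbox{and}\quad\psi_n=\alpha\circ s_n-\alpha\circ s_{n-1}\quad(n\ge1).$$
These functions belong to $\C$ and form a locally finite partition of unity on $U$. Moreover, $\psi_n$ vanishes near every point of $U\setminus U_{n,\theta}$. Hence each family $\psi_n\T$ is totally bounded in $\C$. For $n\ge1$,
$$\psi'_n=\big(\alpha'(s_n)-\alpha'(s_{n-1})\big)s'_n+\alpha'(s_{n-1})\,(s'_n-s'_{n-1}).$$
On $U$ we have $\|s'_n\|\le pK^p$ and $\sum_n(s_{n-1}-s_n)\le K^p$. Together with Lemma~\ref{l:var}, this gives a constant $C_2$ such that $\sum_n|\psi'_n(x)h|\le C_2\|h\|$. Integrating along a segment, we get $\sum_n|\psi_n(u)-\psi_n(v)|\le C_2\|u-v\|$. Consequently,
\begin{equation}\label{eq:sum}
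\sum_{n\ge0}\|\delta_u-\delta_v\|_{\psi_n\T}\le(C_2+1)\sup_{f\in\T}|f|_U\cdot\|u-v\|.
\end{equation}

For $n,i\ge0$ choose a finite $2^{-n-i}$-net $\mathcal B_{n,i}\subseteq\psi_n\T$. Put $\A_{n,0}=\mathcal B_{n,0}$ and, for $i\ge1$,
$$\A_{n,i}=\{f-g:f\in\mathcal B_{n,i},\ g\in\mathcal B_{n,i-1},\ |f-g|_U\le3\cdot2^{-n-i}\}.$$
Every element of $\psi_n\T$ is the sum of a series $\sum_if_i$ with $f_i\in\A_{n,i}$. So $\nu=\sum_{n,i}\|\cdot\|_{\A_{n,i}}$ dominates $\|\cdot\|_\T$. The terms with $i=0$ add up to a Lipschitz seminorm by \eqref{eq:sum}, and the other terms add up to a $6$-Lipschitz seminorm.
\end{proof}

\section{Recognizing the Schur property by corners}

In this section $(y_n)$ is a weakly null sequence in a normed space $W$, and $q$ is a continuous seminorm on $W$. The two lemmas use only standard arguments. The first one says that $q$ cannot have a corner along $(y_n)$ at every point.

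\begin{lemma}\label{l:few}
For every $c>0$ there is $y\in W$ such that
$$\liminf_{n\to\infty}\big(q(y+y_n)+q(y-y_n)\big)<2q(y)+c.$$
\end{lemma}

\begin{proof}
Suppose not. By homogeneity,
$$\liminf_{n\to\infty}\big(q(y+ay_n)+q(y-ay_n)\big)\ge2q(y)+ca$$
for all $y\in W$ and $a\in[0,1]$. Since $(y_n)$ is bounded, the functions of $(y,a)$ on the left are equi-Lipschitz, so the estimate holds uniformly on compact sets. We can thus choose inductively a subsequence $(z_i)_{i\ge1}$ such that
$$q(y+az_i)+q(y-az_i)\ge2q(y)+ca-c2^{-i-1}$$
whenever $a\in[0,1]$ and $y=\sum_{l<i}b_lz_l$ with $|b_l|\le1$. Given $a_1,\dots,a_m\ge0$ with sum $1$, we can now choose signs one after another so that
$$q\Big(\sum_i\pm a_iz_i\Big)\ge\frac12\sum_i(ca_i-c2^{-i-1})\ge\frac c4.$$

On the other hand, the functions $w^*\mapsto|w^*(z_i)|$ are continuous and uniformly bounded on the weak$^*$ compact ball $B_{W^*}$, and they tend to zero pointwise. So they tend to zero weakly in $C(B_{W^*})$. By Mazur's theorem, some of their convex combinations are uniformly as small as we please. For the corresponding coefficients, $\|\sum_i\pm a_iz_i\|$ is small for every choice of signs. This contradicts the continuity of $q$.
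\end{proof}

\begin{lemma}\label{l:sum}
If $q=\sum_kq_k$ for some seminorms $q_k$, and $\lim_nq_k(y_n)=0$ for every $k$, then $\lim_nq(y_n)=0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, we find $c>0$ and pairwise disjoint finite sets $I_n$ with $\sum_{k\in I_n}q_k(y_n)>2c$ and $\sum_{k\notin I_n}q_k(y_n)<c$. For $k\in I_n$ choose a linear functional $f_k$ with $|f_k|\le q_k$ and $f_k(y_n)=q_k(y_n)$. The sum $f$ of all these functionals satisfies $|f|\le q$ and $f(y_n)>c$ for every $n$. This is impossible, as $(y_n)$ is weakly null.
\end{proof}

\section{Seminorms with corners at every point}\label{s:corner}

\begin{definition}
A {\em scale} is a sequence $\Sigma=(\rho_j,\T_j)_{j\ge1}$, where $\rho_j=A\exp(-B2^j)$ for some constants $A,B>0$, and each $\T_j$ is a non-empty tame family that is closed under multiplication by numbers from $[-1,1]$.

Functions $d_1,\dots,d_m$ form a {\em $\Sigma$-chain} if for every $j\le m$:
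\begin{itemize}
\item[(C1)] $d_j\in\T_j$;
\item[(C2)] there is a point $c_j\in U$ such that $\|d'_j(x)\|\le\rho_j$ for all $x\in U$ with $\|x-c_j\|>\rho_j$;
\item[(C3)] $\Lip(d_1+\dots+d_j)\le1$.
\end{itemize}
We denote by $\G(\Sigma)$ the set of sums of all $\Sigma$-chains, and abbreviate $\|\cdot\|_{\G(\Sigma)}$ to $\|\cdot\|_\Sigma$.
\end{definition}

A chain remains a chain if we append zeros to it or multiply it by a number from $[-1,1]$. By (C3), the seminorm $\|\cdot\|_\Sigma$ is $1$-Lipschitz.

\begin{lemma}\label{l:cut}
For every $\rho\in(0,1)$ there is a tame family $\{\chi_{\rho,c}:c\in U\}$ of functions $U\to[0,1]$ such that for all $c,x\in U$:
\begin{enumerate}
\item $\chi_{\rho,c}(x)=1$ if $\|x-c\|\le\rho$, and $\chi_{\rho,c}(x)=0$ if $\|x-c\|>3\sqrt\rho$;
\item $\|\chi'_{\rho,c}(x)\|\cdot\|x-c\|\le12/\log(1/\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi_{\rho,c}(x)=1-\phi_{2\rho,2\sqrt\rho}(\|\pi_\rho(x)-c\|)$. This family is tame by Lemma~\ref{l:comp}, and (1) follows from $\|\pi_\rho(x)-x\|\le\rho$. If $\chi'_{\rho,c}(x)\ne0$, then $t=\|\pi_\rho(x)-c\|\ge2\rho$. Hence $\|x-c\|\le\frac32t$ and $\|\chi'_{\rho,c}(x)\|\le8/(t\log(1/\rho))$, which gives (2).
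\end{proof}

The next proposition provides our version of the inequality \eqref{eq:test}.

\begin{proposition}\label{p:corner}
For every scale $\Sigma=(\rho_j,\T_j)_{j\ge1}$ there is a scale $\tilde\Sigma$ with the following property. For every $y\in V$ and $\e>0$ there is $k$ such that for all $z\in V$
$$\|y+z\|_{\tilde\Sigma}+\|y-z\|_{\tilde\Sigma}\ge2\|y\|_{\tilde\Sigma}+\frac12\|z\|_\Sigma-\frac12\sum_{j\le k}\|z\|_{\T_j}-\e.$$
\end{proposition}

\begin{proof}
Put $\tilde\rho_j=3\sqrt{\rho_j}$. We define the families $\tilde\T_j$ recursively, writing $\mathcal S_0=\{0\}$ and $\mathcal S_j=\tilde\T_1+\dots+\tilde\T_j$. If $\rho_j\ge1$, let $\tilde\T_j=\{0\}$. Otherwise let $\tilde\T_j$ consist of all functions
$$\lambda\chi_{\rho_j,c}\cdot(f-f(c))+d,\quad\mbox{where}\quad|\lambda|\le1,\ \ c\in U,\ \ f\in\tfrac12(\mathcal S_{j-1}+\mathcal S_{j-1}),\ \ d\in\T_j.$$
By induction these families are tame, so $\tilde\Sigma=(\tilde\rho_j,\tilde\T_j)_{j\ge1}$ is a scale.

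Fix $y$ and $\e$. Choose $f\in\G(\tilde\Sigma)$ with $\langle f,y\rangle>\|y\|_{\tilde\Sigma}-\e/4$. Multiplying $f$ by a number close to $1$, we can assume that $\Lip(f)\le1-\eta$ for some $\eta\in(0,1)$. For large $j$ the numbers $\eta_j=12/\log(1/\rho_j)$ are positive and of order $2^{-j}$. So we can choose $k$ such that $f$ is the sum of a $\tilde\Sigma$-chain of length $k$, $\rho_j<1$ for $j>k$, and
\begin{equation}\label{eq:k}
\sum_{j>k}(\eta_j+\rho_j)\le\frac\eta2,\qquad\sum_{j>k}\tilde\rho_j\cdot\sum_x|y(x)|\le\frac\e4.
\end{equation}

Take any $g\in\G(\Sigma)$. It is the sum of a $\Sigma$-chain $d_1,\dots,d_m$ with $m>k$. Let $c_j$ be the points from (C2), and for $j>k$ put $\chi_j=\chi_{\rho_j,c_j}$. We flatten $f$ near these points one at a time. Namely, let $f_k=f$, $u_k=0$, and for $k<j\le m$ let
$$f_j=f_{j-1}-\chi_j\cdot\big(f_{j-1}-f_{j-1}(c_j)\big),\qquad u_j=u_{j-1}+d_j.$$
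For $k\le j\le m$ put $F_j^\pm=f_j\pm\frac14u_j$. We claim that the increments $F^\pm_j-F^\pm_{j-1}$ prolong the chain of $f$ to a $\tilde\Sigma$-chain, for each choice of the sign.

We have
$$F^\pm_j-F^\pm_{j-1}=-\chi_j\cdot\big(f_{j-1}-f_{j-1}(c_j)\big)\pm\tfrac14d_j\quad\mbox{and}\quad f_{j-1}=\tfrac12(F^+_{j-1}+F^-_{j-1}).$$
So, if $F^\pm_{j-1}\in\mathcal S_{j-1}$, then both increments belong to $\tilde\T_j$ and $F^\pm_j\in\mathcal S_j$. This proves (C1) by induction. If $\|x-c_j\|>\tilde\rho_j$, then $\chi_j$ vanishes near $x$ and $\|d'_j(x)\|\le\rho_j\le\tilde\rho_j$. This proves (C2).

To check (C3), note that Lemma~\ref{l:cut}(2) gives
\begin{equation}\label{eq:flat}
\|f'_j(x)\|\le(1-\chi_j(x))\|f'_{j-1}(x)\|+\eta_j\Lip(f_{j-1}).
\end{equation}
By induction, $\Lip(f_j)\le1-\eta+\sum_{k<i\le j}\eta_i\le1$. Also $\Lip(u_j)\le2$, since $u_j$ is a difference of two partial sums of a chain. Fix $x\in U$ and consider two cases.

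If $\|x-c_i\|\le\rho_i$ for some $i$ with $k<i\le j$, then $\chi_i(x)=1$. Applying \eqref{eq:flat} at the steps $i,\dots,j$, we get $\|f'_j(x)\|\le\eta_i+\dots+\eta_j\le\eta/2$. Hence $\|(F_j^\pm)'(x)\|\le\eta/2+1/2\le1$.

If there is no such $i$, then $\|u'_j(x)\|\le\sum_{i>k}\rho_i$, and \eqref{eq:k} yields
$$\|(F^\pm_j)'(x)\|\le1-\eta+\sum_{i>k}(\eta_i+\rho_i)\le1.$$
This proves the claim. In particular, $F^+_m,F^-_m\in\G(\tilde\Sigma)$.

Since $|f_j-f_{j-1}|\le\tilde\rho_j$ on $U$, the second condition in \eqref{eq:k} implies $\langle f_m,y\rangle\ge\|y\|_{\tilde\Sigma}-\e/2$. As $u_m=g-(d_1+\dots+d_k)$, for every $z\in V$ we obtain
$$
\begin{aligned}
\|y+z\|_{\tilde\Sigma}+\|y-z\|_{\tilde\Sigma}&\ge\langle F^+_m,y+z\rangle+\langle F^-_m,y-z\rangle=2\langle f_m,y\rangle+\tfrac12\langle u_m,z\rangle\\
&\ge2\|y\|_{\tilde\Sigma}-\e+\tfrac12\langle g,z\rangle-\tfrac12\sum_{j\le k}\|z\|_{\T_j}.
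\end{aligned}
$$
The number $k$ does not depend on $g$, so it remains to take the supremum over $g\in\G(\Sigma)$.
\end{proof}

\section{Norming the chords of the unit ball}\label{s:chord}

We now show that a single scale suffices to measure all distances in $U$ exactly. This is the place where both the boundedness of $U$ and the shape of the norm matter.

\begin{proposition}\label{p:chord}
There is a scale $\Sigma_0$ such that for all $u,v\in U$
$$\|v-u\|=\sup\{f(v)-f(u):f\in2\G(\Sigma_0),\ \Lip(f)\le1\}.$$
\end{proposition}

\begin{proof}
Take distinct $u,v\in U$ and let $\ell$ be the line through them. Put
$$e=\frac{v-u}{\|v-u\|},\qquad e^*=J(e),\qquad a=u-3e,\qquad b=u+3e.$$
For $x\in U$ the numbers $\|x-a\|$ and $\|x-b\|$ lie in $(1,5)$. Define
$$E(x)=\|x-a\|+\|x-b\|-6\in[0,4),\qquad\gamma(x)=\frac{6\|x-a\|}{\|x-a\|+\|x-b\|}.$$
Then $E$ is $2$-Lipschitz, $E(u)=E(v)=0$ and $\gamma(v)-\gamma(u)=\|v-u\|$. Moreover,
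\begin{equation}\label{eq:gamma}
\gamma'(x)=6\,\frac{\|x-b\|J(x-a)-\|x-a\|J(x-b)}{(6+E(x))^2},\qquad\|\gamma'(x)\|\le\frac6{6+E(x)}\le1-\frac{E(x)}{10}.
\end{equation}
As $u$ and $v$ vary, the functions $E$ and $\gamma$ form a bounded family in $\C$ with uniformly equicontinuous derivatives.

We need two facts, in which $r$ and $\kappa$ do not depend on $u,v,n$.
\begin{itemize}
\item[(a)] For every $\delta>0$ there is $r>0$ such that $E(x)\le r$ implies $\dist(x,\ell)\le\delta$ and $\|\gamma'(x)-e^*\|\le\delta$.
\item[(b)] For every $\rho>0$ there is $\kappa\in(0,1)$ such that $\|Q_ne\|\le\kappa$ implies $\|e^*P_n-e^*\|\le\rho$.
\end{itemize}
To prove (a), note that $e^*(x-a)+e^*(b-x)=6$. Hence $e^*$ takes values at least $1-E(x)$ at the unit vectors $(x-a)/\|x-a\|$ and $(b-x)/\|b-x\|$. If $E(x)$ is small, then both vectors are close to $e$ by uniform convexity. So $x$ is close to $\ell$, and $J(x-a)$ and $-J(x-b)$ are close to $e^*$. Now (a) follows from \eqref{eq:gamma}. Fact (b) follows from the uniform convexity of $X^*$, because $\|e^*P_n\|\le1$ and $e^*P_n(e)\ge1-\|Q_ne\|$.

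\smallskip
{\em Step 1: the construction.} Put $\rho_j=8\cdot2^{-2^j}$. Let $\kappa_j$ be given by (b) for $\rho_j/4$, and put $\delta_j=\kappa_j\rho_j/10$. Using (a), choose numbers $r_j\in(0,\delta_j]$ with $r_{j+1}\le r_j/4$ such that
\begin{equation}\label{eq:r}
E(x)\le5r_j\quad\mbox{implies}\quad\dist(x,\ell)\le\delta_j\ \mbox{ and }\ \|\gamma'(x)-e^*\|\le\delta_j.
\end{equation}
Put $\e_j=r_{j+1}r_{j+2}/50$. None of these numbers depends on $u,v$. Define
$$\gamma_j=\gamma\circ\pi_{\e_j},\qquad\omega_j=1-\phi\Big(\frac{E\circ\pi_{\e_j}}{r_j}-2\Big).$$
Since $|E\circ\pi_{\e_j}-E|\le2\e_j<r_j$, the function $\omega_j$ equals $1$ near every point with $E\le r_j$ and vanishes near every point with $E\ge4r_j$. Lemma~\ref{l:pi} and \eqref{eq:gamma} give
\begin{equation}\label{eq:est}
\|\omega'_j(x)\|\le\frac8{r_j},\qquad|\gamma_j(x)-\gamma(x)|\le\e_j,\qquad\|\gamma'_j(x)\|\le1-\frac{E(x)}{10}+2\e_j.
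\end{equation}
Let
$$d_1=\tfrac12\gamma_1,\qquad d_j=\tfrac12\omega_j\cdot(\gamma_j-\gamma_{j-1})\quad(j\ge2),\qquad g_m=2(d_1+\dots+d_m).$$
Let $\T_j$ consist of the functions $\lambda d_j$ for all $|\lambda|\le1$ and all pairs $u\ne v$. By Lemma~\ref{l:comp}, this family is tame. So $\Sigma_0=(\rho_j,\T_j)_{j\ge1}$ is a scale, and (C1) holds for $d_1,\dots,d_m$.

\smallskip
{\em Step 2: $\Lip(g_m)\le1+r_{m+1}$.} Given $x\in U$, let $i$ be the largest index in $\{1,\dots,m\}$ such that $i=1$ or $E(x)<4r_i$. Near $x$ we have $\omega_j=1$ for $2\le j<i$ and $\omega_j=0$ for $i<j\le m$. Hence near $x$ the function $g_m$ equals $\gamma_1$ if $i=1$, and equals $(1-\omega_i)\gamma_{i-1}+\omega_i\gamma_i$ if $i\ge2$. We have $2\e_1\le\frac25r_2$ and, for $i\ge2$,
$$2\e_{i-1}+\frac8{r_i}\cdot2\e_{i-1}\le\frac{18\e_{i-1}}{r_i}\le\frac25r_{i+1}.$$
So in both cases \eqref{eq:est} implies
$$\|g'_m(x)\|\le1-\frac{E(x)}{10}+\frac25r_{i+1}.$$
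If $i<m$, then $E(x)\ge4r_{i+1}$ and the right-hand side is at most $1$. If $i=m$, then it is at most $1+r_{m+1}$. This proves the estimate, and with it (C3).

\smallskip
{\em Step 3: the condition \textup{(C2)}.} For $j=1$ it is void, since $\rho_1=2$. Let $j\ge2$. As $Q_0e=e$ and $Q_ne\to0$, there is a largest $N\ge0$ with $\|Q_Ne\|>\kappa_j$. Consider the set
$$Z=\{x\in U:E(x)<4r_j,\ \|Q_Nx\|\le2\e_{j-1}\}.$$
If $x_1,x_2\in Z$, then by \eqref{eq:r} we can write $x_1-x_2=se+w$ with $s\in\IR$ and $\|w\|\le2\delta_j$. Applying $Q_N$, we get $|s|\kappa_j\le4\e_{j-1}+4\delta_j\le8\delta_j$. Hence $\|x_1-x_2\|\le10\delta_j/\kappa_j=\rho_j$. So $Z$ lies in a closed ball of radius $\rho_j$ centered in $U$, and it suffices to prove that $\|d'_j(x)\|\le\rho_j$ for $x\in U\setminus Z$.

If $E(x)\ge4r_j$, then $d'_j(x)=0$. So assume that $E(x)<4r_j$ and $\|Q_Nx\|>2\e_{j-1}$. Fix $l\in\{j-1,j\}$ and let $\Lambda_x$ be the operator from Lemma~\ref{l:pi} for $\pi_{\e_l}$. For $n\le N$ we have $Q_Nx=Q_NQ_nx$, and therefore $\|Q_nx\|>\e_{j-1}\ge\e_l$. Thus $\Lambda_x$ is a convex combination of projections $P_n$ with $n>N$. By the choice of $N$ and $\kappa_j$, we get $\|e^*\Lambda_x-e^*\|\le\rho_j/4$. Since $E(\pi_{\e_l}(x))\le5r_j$, the chain rule and \eqref{eq:r} yield
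$$\|\gamma'_l(x)-e^*\|\le\e_l+\delta_j+\|e^*\Lambda_x-e^*\|\le2\delta_j+\rho_j/4.$$
This holds for both values of $l$, so by \eqref{eq:est}
$$\|d'_j(x)\|\le2\delta_j+\frac{\rho_j}4+\frac{8\e_{j-1}}{r_j}\le3\delta_j+\frac{\rho_j}4\le\rho_j.$$

\smallskip
We have shown that $g_m\in2\G(\Sigma_0)$. The function $g_m/(1+r_{m+1})$ also belongs to $2\G(\Sigma_0)$, and it is $1$-Lipschitz by Step 2. At the points $u$ and $v$ all the functions $\omega_j$ equal $1$. So
$$g_m(v)-g_m(u)=\gamma_m(v)-\gamma_m(u)\ge\|v-u\|-2\e_m.$$
Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Unit balls that determine the linear structure}\label{s:rigid}

When the dual ball has enough sharp corners, the opposite conclusion holds. We use the following form of Theorem~\ref{t:GK}, which is \cite[Theorem 2.2]{DL}.

\begin{lemma}\label{l:DL}
Let $X$ be a separable Banach space and $F\subseteq X$ a closed convex set with $0\in F$ and with dense linear span. Let $f:F\to Z$ be an isometric embedding into a Banach space, with $f(0)=0$. If some linear operator $Q:Z\to X$ of norm at most $1$ satisfies $Qf(x)=x$ for all $x\in F$, then $X$ is linearly isometric to a subspace of $Z$.
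\end{lemma}

\begin{proposition}\label{p:rigid}
Let $X$ and $F$ be as in Lemma~\ref{l:DL}, with $F\subseteq B_X$. Let $\Gamma\subseteq S_{X^*}$ be such that $\|x\|=\sup_{x^*\in\Gamma}|x^*(x)|$ for all $x\in X$. Assume that for every $x^*\in\Gamma$ there is $z\in S_X$ with $\|z\pm x\|=x^*(z\pm x)$ for all $x\in F$. Then $B_X$ is isometrically representing.
\end{proposition}

\begin{proof}
Let $f:B_X\to Y$ be an isometric embedding with $f(0)=0$. Given $x^*\in\Gamma$ and the corresponding $z$, choose $y^*\in S_{Y^*}$ with $y^*(f(z)-f(-z))=2$. For $x\in F$ we have $\|x+z\|+\|z-x\|=2$. As $y^*\circ f$ is $1$-Lipschitz, this forces
$$y^*f(x)=y^*f(-z)+\|x+z\|=y^*f(-z)+1+x^*(x).$$
Comparing with $x=0$, we see that $y^*\circ f=x^*$ on $F$. Hence $\|\sum_i\lambda_ix_i\|\le\|\sum_i\lambda_if(x_i)\|$ for all $x_1,\dots,x_n\in F$ and all real $\lambda_i$. So $f(x)\mapsto x$ extends to an operator of norm at most $1$ on the closed linear span of $f(F)$, and Lemma~\ref{l:DL} applies.
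\end{proof}

\begin{corollary}\label{c:rigid}
The unit ball of $L_1[0,1]$ is isometrically representing. For every $\e\in(0,1)$ the same is true for some norm $\|\cdot\|_\e$ on $\ell_2$ with $(1-\e)\|\cdot\|_2\le\|\cdot\|_\e\le\|\cdot\|_2$.
\end{corollary}

\begin{proof}
For $L_1[0,1]$ take $F=\{x:|x|\le1\mbox{ a.e.}\}$, let $\Gamma$ consist of the functions with values $\pm1$, and put $z=x^*$.

For $\ell_2$ take a maximal family of unit vectors $e_i$ such that $|\langle e_i,e_j\rangle|\le1-\e$ for $i\ne j$, and put $\|x\|_\e=\sup_i|\langle x,e_i\rangle|$. The required inequalities follow from the maximality. If $\|x\|_\e\le\e/2$, then $\|e_i\pm x\|_\e=\langle e_i\pm x,e_i\rangle$. So Proposition~\ref{p:rigid} applies with $F=\{x:\|x\|_\e\le\e/2\}$, the functionals $\langle\cdot,e_i\rangle$, and $z=e_i$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

A Banach space containing an isometric copy of the unit ball of $L_1[0,1]$ contains $L_1[0,1]$ as a subspace, by Corollary~\ref{c:rigid} and Theorem~\ref{t:GK}. The unit ball of $L_\infty[0,1]$ contains that of $C[0,1]$, and any Banach space containing the latter ball isometrically has a subspace linearly isometric to $C[0,1]$, by \cite[Corollary 3.2]{DL}. Neither $L_1[0,1]$ nor $C[0,1]$ has the Schur property. This settles the cases $p=1$ and $p=\infty$.

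Now let $1<p<\infty$. Take the scale $\Sigma_0$ from Proposition~\ref{p:chord}, and use Proposition~\ref{p:corner} to define $\Sigma_{m+1}=\tilde\Sigma_m$ for $m\ge0$. Only countably many tame families occur in these scales. Let $\nu_1,\nu_2,\dots$ be the seminorms assigned to them by Lemma~\ref{l:nu}, and choose $L_i>0$ such that $\nu_i$ is $L_i$-Lipschitz. Then
$$N(y)=\sum_{m\ge0}2^{-m}\|y\|_{\Sigma_m}+\sum_{i\ge1}2^{-i}L_i^{-1}\nu_i(y)$$
is a $3$-Lipschitz seminorm on $V$. Put
$$\mathcal N=\{f\in2\G(\Sigma_0):\Lip(f)\le1\}\quad\mbox{and}\quad\|y\|_Y=\max\{\tfrac13N(y),\|y\|_{\mathcal N}\}.$$
Since $\|\cdot\|_{\mathcal N}\le2\|\cdot\|_{\Sigma_0}$, we have $\frac13N\le\|\cdot\|_Y\le2N$. Let $W$ be the quotient of $(V,\|\cdot\|_Y)$ by the kernel of this seminorm, and let $Y$ be the completion of $W$. All the summands of $N$ are continuous seminorms on $W$.

The seminorm $\|\cdot\|_Y$ is $1$-Lipschitz, and $\|\delta_u-\delta_v\|_{\mathcal N}=\|u-v\|$ by Proposition~\ref{p:chord}. Therefore $x\mapsto\delta_x-\delta_0$ is an isometric embedding of $U$ into $Y$. It extends by continuity to the closed unit ball. Its image spans a dense subspace, so $Y$ is separable.

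It remains to show that $Y$ has the Schur property. As $W$ is dense in $Y$, it is enough to prove that $N(y_n)\to0$ for every weakly null sequence $(y_n)$ in $W$.

Each $\nu_i$ is a sum of seminorms $\|\cdot\|_\A$ with $\A$ finite. The elements of these sets $\A$ define continuous functionals on $W$, so $\|y_n\|_\A\to0$. By Lemma~\ref{l:sum}, $\nu_i(y_n)\to0$ for every $i$. Consequently, $\|y_n\|_\T\to0$ for every family $\T$ occurring in one of our scales.

Suppose that $\|y_n\|_{\Sigma_m}$ does not tend to zero for some $m$. Passing to a subsequence, we can assume that $\|y_n\|_{\Sigma_m}\ge2c>0$ for all $n$. Apply Proposition~\ref{p:corner} with $z=y_n$, and let first $n\to\infty$ and then $\e\to0$. We obtain
$$\liminf_{n\to\infty}\big(\|y+y_n\|_{\Sigma_{m+1}}+\|y-y_n\|_{\Sigma_{m+1}}\big)\ge2\|y\|_{\Sigma_{m+1}}+c\quad\mbox{for every }y\in W.$$
This contradicts Lemma~\ref{l:few}.

Thus every summand of $N$ tends to zero along $(y_n)$. Applying Lemma~\ref{l:sum} once more, we conclude that $N(y_n)\to0$. \qed

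\end{document}
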